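\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Dihedral norm one tori and rational interpolation]
{Rationality of dihedral norm one tori via rational interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a separable extension of even degree $n\geq 4$ whose Galois
closure has dihedral Galois group of order $2n$.
Hoshi and Yamasaki \cite[Theorem 1.1]{HY24} proved that the norm one torus
$R^{(1)}_{K/k}(\bG_m)$ is not retract $k$-rational if $4$ divides $n$,
and is stably $k$-rational otherwise.
We give a short proof of their theorem.
In the second case the proof uses only Galois theory and the uniqueness of
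rational interpolation, and it shows that the torus is $k$-rational.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{seInt}

Let $k$ be a field of any characteristic.
Algebraic $k$-tori are a classical testing ground for the problems of
L\"uroth and Zariski.
They are all $k$-unirational, and Chevalley \cite{Che54} found norm one tori
which are not $k$-rational.
Stably rational varieties need not be rational either, by Beauville,
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSSD85}.
For tori, however, Voskresenskii \cite[page 68]{Vos98} conjectured that
stable $k$-rationality implies $k$-rationality.

For a finite separable field extension $K/k$ with Galois closure $L/k$,
we write $G=\Gal(L/k)$, $H=\Gal(L/K)$ and
\[
T=R^{(1)}_{K/k}(\bG_m)=\operatorname{Ker}
\bigl(N_{K/k}:R_{K/k}(\bG_m)\to\bG_m\bigr).
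\]
Suppose that $G$ is the dihedral group $D_n$ of order $2n$.
The stable and retract rationality of $T$ were determined by
Endo and Miyata \cite[Theorem 1.5, Theorem 2.3]{EM75} when $K=L$,
and by Endo \cite[Theorem 2.1, Theorem 3.1]{End11} when $K\neq L$ and $n$ is
a power of $2$ or odd.
Hoshi and Yamasaki \cite[Theorem 1.1]{HY24} settled the remaining cases, and
Hasegawa, Kanai and Oki \cite{HKO26} used their result to treat
multinorm one tori.

We prove the theorem of Hoshi and Yamasaki in the following form.
It differs from the original in that (ii) asserts $k$-rationality
instead of stable $k$-rationality.
To our knowledge this strengthening is new.

\begin{theorem}\label{mainth}
Let $K/k$ be a finite separable field extension which is not Galois, and
suppose that its Galois closure $L/k$ has group
$G=D_n=\langle x,y\mid x^n=y^2=1,\ yxy=x^{-1}\rangle$ with $n\geq 4$ even.
Then $H=\Gal(L/K)$ is a non-central subgroup of order $2$, and
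$T=R^{(1)}_{K/k}(\bG_m)$ has the following properties.\\
{\rm (i)} For $n\equiv 0\pmod 4$, $T$ is not retract $k$-rational.\\
{\rm (ii)} For $n\equiv 2\pmod 4$, $T$ is $k$-rational.
In particular, if $k_1,\ldots,k_5$ are the fixed fields of
$\langle x^{n/2},x^2y\rangle$, $\langle x^{n/2},xy\rangle$,
$\langle x\rangle$, $\langle x^{n/2}\rangle$, $\langle xy\rangle$,
of degrees $\frac n2,\frac n2,2,n,n$ over $k$, then
\[
T\times\prod_{i=1}^3R_{k_i/k}(\bG_m)
\qquad\text{and}\qquad
R_{k_4/k}(\bG_m)\times R_{k_5/k}(\bG_m)\times\bG_m
\]
are birationally $k$-equivalent tori of dimension $2n+1$.
\end{theorem}

The proof of stable rationality in \cite{HY24} constructs a surjection from a
permutation lattice of rank $2n$ onto the cocharacter lattice of $T$,
computes its kernel, and finds a permutation basis of the sum of this kernel
and $\bZ$.
A second proof comes from Florence, Hoshi and Yamasaki
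\cite[Theorem 7.5]{FHY26}, who showed by means of flabby resolutions that
stable rationality of norm one tori passes to tensor products of \'etale
algebras of coprime degrees.
In (ii) the field $K$ is such a product, with degrees $2$ and $n/2$, and
Endo's theorem applies to the second factor.

Our proof of (ii) is a single change of variables.
It needs no lattices, no rationality criterion and no result for odd $n$.
We write the coordinates of $T$, up to an alternating factor, as quotients
$u_i/u_{i+1}$.
The $u_i$ with $i$ even are the values of one rational function, those with
$i$ odd are the values of another, and $G$ permutes the coefficients of
these two functions.

Both steps have precedents.
For odd $n$, the passage to $u_i/u_{i+1}$ corresponds to an isomorphism between
the character lattice of $T$ and an augmentation ideal twisted by a sign.
Lemire \cite[Section 3]{Lem15} combined such an isomorphism with a theorem of
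Klyachko \cite{Kly88} to obtain rationality in that case.
Rational interpolation goes back to Cauchy \cite[Note V]{Cau21}.
It is an instance of writing a generic element of an algebra as a quotient of
elements of two given subspaces, which is the idea of Florence's proof
\cite{Flo06} of Klyachko's theorem
(see also Florence and Reichstein \cite[Section 6]{FR18}).
For (i) we follow \cite{HY24} in restricting to a subgroup which acts freely
on $G/H$. We take a four-group, so that the appeal to
\cite[Theorem 1.5]{EM75} can be replaced by a few lines of cohomology of a
classical kind (cf. \cite{EM75}, \cite{CTS77}).

Section \ref{sePre} recalls the function field of $T$ and the criterion needed
for (i). Section \ref{seProof} proves Theorem \ref{mainth}.
Section \ref{seApp} is an appendix which applies the same change of variables
to odd $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
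\section{Preliminaries}\label{sePre}

An integral $k$-variety is {\it $k$-rational} if its function field is purely
transcendental over $k$, and {\it stably $k$-rational} if its product with
some affine space is $k$-rational.
It is {\it retract $k$-rational} if some dense open subset of it is a retract
of an open subset of an affine space over $k$.
Each property implies the next.
For a finite separable extension $k'/k$, the torus $R_{k'/k}(\bG_m)$ is open
in an affine space of dimension $[k':k]$, so it is $k$-rational.

Let $K$, $L$, $G$, $H$ and $T$ be as in Section \ref{seInt}.
Over $L$, the torus $T$ is given by the equation
$\prod_{i\in G/H}t_i=1$.
The group $G$ acts on $L(T)$ through its action on $L$ and by
$g(t_i)=t_{gi}$, and $k(T)=L(T)^G$.
Hence $k(T)\simeq\Lambda^G$ for any field $\Lambda\supset L$ with an action
of $G$ extending that on $L$, provided that there are $t_i\in\Lambda$
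$(i\in G/H)$ with
\begin{gather}
g(t_i)=t_{gi}\quad(g\in G),\qquad \prod_{i}t_i=1,\label{eqA}\\
\Lambda=L(t_i\mid i\in G/H),\qquad
\operatorname{trdeg}_L\Lambda=[G:H]-1.\label{eqB}
\end{gather}
Indeed, any $[G:H]-1$ of the $t_i$ then generate $\Lambda$ over $L$, and so
they are algebraically independent.

The rest of this section is needed only for (i).
A {\it $G$-lattice} is a $\bZ[G]$-module which is free of finite rank over
$\bZ$. It is a {\it permutation} lattice if $G$ permutes some basis of it.
The character lattice $J_{G/H}$ of $T$ is given by the exact sequence
\begin{equation}\label{eqJ}
0\to\bZ\to\bZ[G/H]\to J_{G/H}\to 0.
\end{equation}
We use one direction of the standard criterion for retract rationality.

\begin{theorem}[{Saltman \cite[Theorem 3.14]{Sal84}, see also
Colliot-Th\'el\`ene and Sansuc \cite[Proposition 7.4]{CTS87}}]\label{thSal}
Let $k$ be an infinite field and $L/k$ be a finite Galois extension with
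group $G$. If a $k$-torus $S$ split by $L$ is retract $k$-rational, then its
character lattice fits into an exact sequence of $G$-lattices
$0\to\widehat S\to P\to E\to 0$, where $P$ is a permutation lattice and $E$ is
a direct summand of a permutation lattice.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{mainth}}\label{seProof}

We first record that a rational function of degree $d$ can be recovered from
$2d+1$ of its values.

\begin{lemma}\label{lemInt}
Let $F\subset\Lambda$ be fields and $a_0,\ldots,a_{2d}\in F$ be distinct.
Let $\lambda\in\Lambda^\times$, and let $p,q\in\Lambda[X]$ be coprime monic
polynomials of degree $d$ with $q(a_i)\neq0$ for all $i$.
If all the values $v_i=\lambda p(a_i)/q(a_i)$ lie in $F$, then $p,q\in F[X]$.
\end{lemma}

\begin{proof}
Consider the equations $A(a_i)=v_iB(a_i)$ $(0\leq i\leq 2d)$ for polynomials
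$A$ of degree at most $d$ and $B$ monic of degree $d$.
They form a linear system over $F$ in the coefficients of $A$ and $B$.
For any solution over $\Lambda$, the polynomial $Aq-\lambda pB$ has degree at
most $2d$ and vanishes at every $a_i$, so it is zero.
Then $q$ divides $B$, which gives $B=q$ and $A=\lambda p$.
Thus $(\lambda p,q)$ is the unique solution over $\Lambda$.
A linear system over $F$ which is solvable over $\Lambda$ is solvable over
$F$, so $\lambda p,q\in F[X]$. Since $p$ is monic, also $p\in F[X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
The group $H$ is non-trivial and contains no non-trivial normal subgroup of
$G$. All subgroups of $\langle x\rangle$ are normal in $G$, so
$H\cap\langle x\rangle=1$.
Hence $H=\langle x^ly\rangle$ for some $l$, and $H$ is non-central of order
$2$.

The last assertion of (ii) follows from the first, since both products are
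then $k$-rational of dimension $2n+1$.
The other assertions do not involve the choice of $y$, so we may replace $y$
by $x^{l-1}y$ and assume that $H=\langle xy\rangle$.
We identify $x^iH\in G/H$ with $i\in\bZ/n\bZ$.
As $yx^i=x^{-i-1}\cdot xy$, the action on $G/H$ is
\begin{equation}\label{eqAct}
x:i\mapsto i+1,\qquad y:i\mapsto -i-1.
\end{equation}

\medskip
{\rm (i)} Case $n\equiv 0\pmod 4$.
The non-trivial elements of the four-group $V=\langle x^{n/2},y\rangle$ send
$i$ to $i+\frac n2$, $-i-1$ and $\frac n2-i-1$.
The last two change the parity of $i$, so $V$ acts freely on $G/H$.
Thus $\bZ[G/H]$ is a free $\bZ[V]$-module, and \eqref{eqJ} gives, in Tate
cohomology,
\[
\widehat H^{-1}(V,J_{G/H})\simeq\widehat H^0(V,\bZ)=\bZ/4\bZ.
\]

Suppose that $T$ is retract $k$-rational.
The field $k$ is infinite because $G$ is not cyclic, so Theorem \ref{thSal}
yields an exact sequence
\[
\widehat H^{-2}(V,E)\to\widehat H^{-1}(V,J_{G/H})\to\widehat H^{-1}(V,P).
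\]
For every subgroup $U\leq V$, Shapiro's lemma gives
$\widehat H^{-2}(V,\bZ[V/U])\simeq U$ and $\widehat H^{-1}(V,\bZ[V/U])=0$.
Hence the left term is killed by $2$ and the right term is zero.
This is impossible, since the middle term is $\bZ/4\bZ$.

\medskip
{\rm (ii)} Case $n\equiv 2\pmod 4$. Put $n=4d+2$.

{\it Step 1: the new variables.}
Let $p_0,p_1,q_0,q_1$ be monic polynomials of degree $d$ in $X$ whose $4d$
lower coefficients are independent variables over $L$, and let $c$ be one more
variable. Let $\Lambda$ be the rational function field over $L$ in these
$4d+1=n-1$ variables. The substitutions
\[
x:\ c\mapsto c^{-1},\ \ p_0\leftrightarrow p_1,\ \ q_0\leftrightarrow q_1,
\qquad\quad
y:\ c\mapsto c^{-1},\ \ p_0\leftrightarrow q_0,\ \ p_1\leftrightarrow q_1
\]
of the variables are commuting involutions.
They define an action of $G/\langle x^2\rangle$, and together with the Galois
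action on $L$ they give an action of $G$ on $\Lambda$.

Choose $\theta$ with $L^{\langle y\rangle}=k(\theta)$.
Its $n$ conjugates $\theta_i=x^i(\theta)$ $(i\in\bZ/n\bZ)$ are distinct, and
$y(\theta_i)=\theta_{-i}$.
Reading the subscripts of $p$ and $q$ modulo $2$, define
\begin{equation}\label{eqSub}
u_i=\frac{p_i(\theta_i)}{q_i(\theta_i)},\qquad
t_i=c^{(-1)^i}\,\frac{u_i}{u_{i+1}}.
\end{equation}
Then $x(u_i)=u_{i+1}$ and $y(u_i)=u_{-i}^{-1}$, whence
\[
x(t_i)=t_{i+1},\qquad y(t_i)=t_{-i-1},\qquad\prod_i t_i=1.
\]
In view of \eqref{eqAct}, this is condition \eqref{eqA}.

{\it Step 2: the $t_i$ generate $\Lambda$.}
Let $F=L(t_0,\ldots,t_{n-1})$ and fix $j\in\{0,1\}$.
Since $u_i/u_{i+2}=t_it_{i+1}\in F$ for all $i$, we have
\[
u_j^{-1}\,\frac{p_j(\theta_i)}{q_j(\theta_i)}=\frac{u_i}{u_j}\in F
\]
for each of the $2d+1$ indices $i\equiv j\pmod 2$.
The generic polynomials $p_j$ and $q_j$ are coprime, so Lemma \ref{lemInt}
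gives $p_j,q_j\in F[X]$.
Hence all the $u_i$ lie in $F$, and so does $c=t_0u_1/u_0$.
Thus $F=\Lambda$. This proves \eqref{eqB}, and therefore
$k(T)\simeq\Lambda^G$.

{\it Step 3: invariant variables.}
Let $M=L^{\langle x^2\rangle}$ and $\Gamma=\Gal(M/k)=G/\langle x^2\rangle$,
and let $\omega_1,\ldots,\omega_4$ be a $k$-basis of $M$.
If $a$ is one of the $d$ lower coefficients of $p_0$, then the $g(a)$
$(g\in\Gamma)$ are the corresponding coefficients of $p_0,p_1,q_0,q_1$.
The matrix $(g(\omega_r))_{g,r}$ is invertible, so we may replace these four
variables by the $G$-invariant ones
\[
\sum_{g\in\Gamma}g(\omega_r)\,g(a)\qquad(1\leq r\leq4).
\]
Next, let $\alpha$ generate the quadratic extension
$K_0=L^{\langle x^2,xy\rangle}$ of $k$.
Both $x$ and $y$ exchange $\alpha$ with its conjugate $\alpha'\neq\alpha$, so
we may replace $c$ by the $G$-invariant variable $(\alpha+\alpha'c)/(1+c)$.
We obtain $\Lambda=L(z_1,\ldots,z_{n-1})$ with every $z_r$ fixed by $G$.
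Hence $k(T)\simeq\Lambda^G=k(z_1,\ldots,z_{n-1})$, and $T$ is $k$-rational.
\end{proof}

The proof gives a closed formula for the parametrization.

\begin{corollary}
In the notation of the proof of {\rm (ii)}, let $W$ be the affine space over
$k$, of dimension $n-2$, of monic polynomials of degree $d$ with coefficients
in $M$. Then
\[
R^{(1)}_{K_0/k}(\bG_m)\times W\dashrightarrow T,\qquad
(c,f)\mapsto c\cdot\frac{w\cdot xy(w)}{x(w)\cdot y(w)}
\quad\text{where } w=f(\theta),
\]
is a birational map over $k$.
\end{corollary}

\begin{proof}
The source has function field $\Lambda^G$ and generic point $(c,p_0)$.
By \eqref{eqSub}, the map sends this point to $t_0$, so it induces the
isomorphism $k(T)\simeq\Lambda^G$ of Step 2.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the same substitution for odd $n$}\label{seApp}

For odd $n$, stable rationality is due to Endo \cite[Theorem 3.1]{End11} when
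$|H|=2$, and to Endo and Miyata \cite[Theorem 2.3]{EM75} when $H=\{1\}$.
Explicit flabby resolutions are given in \cite[Section 4]{HY24}.
The substitution \eqref{eqSub} proves rationality in both cases; for $|H|=2$
this recovers the result of Lemire \cite{Lem15} mentioned in
Section \ref{seInt}.

\begin{theorem}
Let $K/k$ be a finite separable field extension whose Galois closure $L/k$ has
group $G=D_n$ with $n=2d+1\geq3$.
Then $R^{(1)}_{K/k}(\bG_m)$ is $k$-rational.
\end{theorem}

\begin{proof}
As in Section \ref{seProof}, we may assume that $H=\langle xy\rangle$ or
$H=\{1\}$, and we put $\theta_i=x^i(\theta)$ where
$L^{\langle y\rangle}=k(\theta)$.

Let $H=\langle xy\rangle$, so that $G$ acts on $G/H=\bZ/n\bZ$ by
\eqref{eqAct}.
Let $\Lambda$ be generated over $L$ by the $n-1$ lower coefficients of two
generic monic polynomials $p,q$ of degree $d$, which are fixed by $x$ and
exchanged by $y$.
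Put $u_i=p(\theta_i)/q(\theta_i)$ and $t_i=u_i/u_{i+1}$.
Then \eqref{eqA} holds as in Step 1.
The $2d+1$ quotients $u_i/u_0$ lie in $L(t_0,\ldots,t_{n-1})$, so
Lemma \ref{lemInt} gives \eqref{eqB}.

Let $H=\{1\}$.
The rules $x:i\mapsto i+n+1$ and $y:i\mapsto-i-1$ define a simply transitive
action of $G$ on $\bZ/2n\bZ$, which we identify with $G/H$.
Take the $4d+1=2n-1$ variables of Step 1. Let $x$ fix them, and let $y$ act on
them as before.
Define $u_i$ and $t_i$ by \eqref{eqSub} for $i\in\bZ/2n\bZ$.
Since $n+1$ is even and $x(\theta_i)=\theta_{i+n+1}$, we have
$x(t_i)=t_{i+n+1}$ and $y(t_i)=t_{-i-1}$, so \eqref{eqA} holds.
The $2d+1$ elements $\theta_i$ with $i$ of a given parity are distinct, so
Step 2 gives \eqref{eqB}.

In both cases Step 3 completes the proof, with the quadratic extension
$L^{\langle x\rangle}$ of $k$ in place of both $M$ and $K_0$.
\end{proof}

\end{document}
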